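\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Submodular Maximization with a Knapsack Constraint in\\ Nearly-linear Time with Polynomial Dependence on the Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized $1-1/e-\eps$ approximation algorithm for maximizing a monotone submodular function under a knapsack constraint. It uses $(1/\eps)^{O(1)}n\log n$ function evaluations and $(1/\eps)^{O(1)}n\log^2 n$ arithmetic operations. The previous nearly-linear time algorithm, due to Ene and Nguyen, has a factor $(1/\eps)^{O(1/\eps^4)}$ in both bounds, and the fastest previous algorithm with polynomial dependence on $1/\eps$ takes time cubic in $n$. We replace the enumeration of marginal values by a constant number of dynamic programs, and we show that the gain from selecting items integrally pays for the budget that is left unused. The result is theoretical: the exponent of $1/\eps$ is an absolute constant that we do not compute.
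\end{abstract}

\section{Introduction}

A function $f$ on the subsets of an $n$-element set $V$ is \emph{submodular} if the marginal value $f(v\mid S)=f(S\cup\{v\})-f(S)$ of an item $v\notin S$ can only decrease as $S$ grows. Coverage, entropy and influence in networks all have this property, and in applications the items often have different costs. This leads to the \emph{knapsack constrained} problem: given a value oracle for a non-negative monotone submodular $f$, costs $c(v)$ and a budget $B$, maximize $f(S)$ subject to $c(S)\le B$.

The best ratio achievable with polynomially many queries is $1-1/e$ \cite{NW,Svi}. The known ways of approaching it rely on enumeration. One enumerates either a few items of the optimum, which is expensive in $n$, or the marginal values of $\mathrm{poly}(1/\eps)$ items, which is exponential in $1/\eps$. We show that both expenses can be avoided at once.

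\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a randomized algorithm for maximizing a monotone submodular function subject to a knapsack constraint with the following guarantee. For every $\eps\in(0,1)$, it returns a feasible set that is a $1-1/e-\eps$ approximation with probability at least $1-1/n$, using $O(\eps^{-C}n\log n)$ function evaluations and $O(\eps^{-C}n\log^2 n)$ arithmetic operations.
\end{theorem}

As usual, an oracle call counts as one step. Sviridenko \cite{Svi} obtains the ratio $1-1/e$ in $O(n^5)$ time by enumerating three items. Feldman, Nutov and Shoham \cite{FNS} and Kulik, Schwartz and Shachnai \cite{KSS} show that two items suffice, which gives $1-1/e-\eps$ in $\tilde O(n^3/\eps)$ time \cite{FNS}. Building on Badanidiyuru and Vondr\'ak \cite{BV}, Ene and Nguyen \cite{EN} obtain $1-1/e-\eps$ with $(1/\eps)^{O(1/\eps^4)}n\log n$ evaluations and $(1/\eps)^{O(1/\eps^4)}n\log^2n$ operations. This is the work closest to ours, and to our knowledge its bound has not been improved (see the recent account in \cite{LZ}). Simpler algorithms achieve $0.6174-\eps$ in $\tilde O(n^2/\eps)$ time \cite{FNS} and $1/2-\eps$ in $O(n\eps^{-1}\log(1/\eps))$ time \cite{LFKK}. For a matroid constraint, Terao \cite{Ter} recently achieved $1-1/e-\eps$ with $n\cdot\mathrm{poly}(1/\eps,\log n)$ queries, by a local search that relies on matroid exchanges.

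\smallskip
{\bf Remark on the exponent.} Our algorithm is explicit except for one integer $D$, its number of rounds. We prove by compactness that some fixed $D$ works for all instances and all $\eps$. The proof gives no numerical value for $D$ or $C$, and we do not claim that the algorithm is practical.

\subsection{Our techniques}

The algorithms of \cite{BV,EN} guess the marginal value of an optimal item and select the cheapest item that reaches it. We keep this step, but we merge the resulting branches. As in the approximation scheme for linear knapsack \cite{IK}, and in the spirit of Pareto optimization \cite{QSYT}, we store only the cheapest partial solution for each level of value. One such table follows every sequence of guesses at once. What it loses is control over how often each optimal item is imitated, so the solution may not fit the budget exactly.

Scale the budget to $1$, let $c_i$ be the costs of the optimal items, and let $s=\sum_i c_i^2$. The difficult case is $\eps\ll s\ll1$. Selecting items integrally beats the continuous bound $1-1/e$ by the worth of about $s/2$ units of budget. For $k$ equal costs, this is the familiar bound $1-(1-1/k)^k$ \cite{NWF}. Let $a\lesssim s$ be the smallest cost that is common in the optimum. We show that the final part of the budget can be filled with items of cost about $a$, wasting only its remainder modulo $a$. If the optimal items are imitated at random, this remainder is typically $a/2$ on average. So the gain can exactly tie with the loss.

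Most of the analysis is devoted to breaking the tie. When the remainder happens to be favorable, we freeze it by switching to fractional selections, which we later round while nearly preserving two linear functions. A bounded number of items may have too much influence on the remainder, and we handle those by guessing.

We use several other known ideas. The split of the optimum in Section~\ref{sec:alg} is from \cite{EN}, and threshold passes are from \cite{BV}. Putting weights on sets of items gives the extended multilinear extension of \cite{BF}. Our rounding is a form of pipage rounding \cite{AS,CCPV}. Poisson processes were used for matroid constraints in \cite{GKSS}; here they appear only in the analysis.

\section{The algorithm}\label{sec:alg}

We may assume that $0<c(v)\le B$ for all $v$, that $f(\OPT)>0$, and that $\eps\le1/100$. Let
\[K=\lceil \eps^{-3}\rceil,\qquad \xi=K^{-5},\qquad \zeta=20/K .\]
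Order $\OPT$ greedily by marginal value. Let $O_1$ be its first $K^3$ items (or all of them, if there are fewer), let $\theta=B-c(O_1)$, and let $O_2$ consist of the other items of $\OPT$ that cost at most $\theta/K^2$. At most $K^2$ items are left out, each with marginal value at most $f(\OPT)/K^3$ on top of $O_1$. Hence $f(O_1\cup O_2)\ge(1-1/K)f(\OPT)$. The algorithm does not know $O_1$, $O_2$ or $\theta$. It starts with the following step, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:pre}
With $K^{O(1)}n\log n$ evaluations and $K^{O(1)}n\log^2n$ operations, we can list $K^{O(1)}$ triples $(M,P,\tilde\theta)$ with the following properties, where $h(S)=\min\{1,f(S\cup P)/M\}$. If $\tilde\theta>0$, then $h(v\mid\emptyset)\le Kc(v)/\tilde\theta$ for all $v$. Moreover, some triple is \emph{correct}: it satisfies $(1-2/K)f(\OPT)\le M\le f(O_1\cup O_2)$ and $c(P)\le\theta/K$, and
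\[\text{either}\quad h(O_2\mid\emptyset)\le 3/K\quad\text{or}\quad 0<(1-2/K)\theta\le\tilde\theta\le(1-1/K)\theta .\]
\end{lemma}

For each triple with $c(P)<B$, we work with the monotone submodular function $h$, and we rescale the costs (and $\theta,\tilde\theta$) so that $B-c(P)=1$.

\smallskip
{\bf States.} A \emph{state} $X$ is a list of sets $T\subseteq V$, called \emph{bundles}, with weights $x_T\in[0,1]$. It is \emph{integral} if all weights are $0$ or $1$, and it \emph{extends} each of its initial segments. Let $R(X)$ be the union of a random collection that contains each bundle $T$ independently with probability $x_T$. The \emph{residual} of $X$ and the \emph{gain} of a set $T$ are
\[r(X)=1-\E[h(R(X))],\qquad g_X(T)=\E[h(T\mid R(X))].\]
Appending $T$ with weight $w$ lowers $r$ by exactly $w\,g_X(T)$. We estimate these quantities by sampling. Each bundle is \emph{special} or \emph{ordinary}. An ordinary bundle has an integer \emph{label} $\ell_T$ and a \emph{charge} $\hat c_T\ge c(T)$. Unless stated otherwise, they are $0$ and $c(T)$. We write $\ch(X)=\sum x_T\hat c_T$ and $\Lambda(X)=\sum x_T\ell_T$, with sums over the ordinary bundles.

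\smallskip
{\bf The menu.} The \emph{menu} of $X$ consists of the empty bundle and the following bundles.
\begin{itemize}
\item Estimate each $g_X(v)$ to within $\xi$. For each multiple of $\xi$ in $[0,1]$, take the cheapest item, if any, whose estimate is at least that multiple.
\item If $\tilde\theta>0$, then for each $\rho\in\{0,1/K,\dots,1\}$ build a bundle $T$ in one pass over the items of cost at most $2\tilde\theta/K^2$. Estimate the gain of the current item $v$ on top of $X$ and $T$ to within $c(v)/(K\tilde\theta)$. Add $v$ if the estimate is at least $\rho c(v)/\tilde\theta$ and $c(T)+c(v)\le\tilde\theta/K$.
\end{itemize}
There are five operations that produce new states from a state $X$.

\smallskip
{\bf Append and Fix.} \textsc{Append} adds a menu bundle as a special bundle of weight $1/L$, for an integer $1\le L\le D$. \textsc{Fix} sets the weight of one special bundle to $0$ or $1$.

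\smallskip
{\bf Greedy.} The parameter is a \emph{cap}, a multiple of $\xi$ in $[0,1]$. For each bundle $T$ in the menu of the current state, compute a multiple $\hat g(T)$ of $\xi$ that underestimates its gain by at most $3\xi$. Among the bundles with $\hat g(T)>0$ whose cost is at most the cap, append with weight $1$ the one maximizing $\hat g(T)/c(T)$. Repeat while there is such a bundle, which happens at most $1/\xi$ times, and output all the states visited. The bundles are ordinary.

\smallskip
{\bf Sweep.} A sweep either has a \emph{lattice} $(\tilde a,\omega,\bar\ell)$ and uses the weight $w=1/K$, or it is \emph{plain} and uses $w=1$, $\tilde a=\bar\ell=0$ and $\omega=\infty$. It fills a table with keys $(j,N)$, where $0\le j\le1/\xi$ and $0\le N\le K^3$. The \emph{level} of a state is $\lfloor \hat F/\xi\rfloor$, where $\hat F\in[0,1]$ estimates $1-r$ to within $\xi$. Initially $X$ is stored under its level and $N=0$.

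Process the keys in increasing order of $j+N$. For the state stored under $(j,N)$, consider each bundle $T$ in its menu and each $\ell\in\{0,\dots,\bar\ell\}$ with $c(T)\le\ell\tilde a+\omega$. Append $T$ as an ordinary bundle with weight $w$, label $\ell$ and charge $\max\{c(T),\ell\tilde a-\omega\}$. Offer the result to the key $(j',N+\ell)$, where $j'$ is the larger of $j$ and the new level, unless this key is $(j,N)$ or is out of range. Each key keeps the offer with the smallest $\ch$. Output all states in the table.

\smallskip
{\bf Round.} This operation applies when all the fractional ordinary bundles come from sweeps with one lattice. Associate with each of them the vector
\[(y_1,y_2)=\bigl(\ell_T/\bar\ell,\ (\hat c_T-\ell_T\tilde a)/\omega\bigr)\in[0,1]\times[-1,1].\]
Split the nonzero vectors into three groups: $|y_2|\le y_1$, $y_2>y_1$, and $-y_2>y_1$. The \emph{size} of a bundle is $y_1$, $y_2$ or $-y_2$, respectively, and its \emph{slope} is the other coordinate divided by the size. Sort each group by slope. Repeatedly take the first two fractional bundles of a group and change their weights, keeping the sum of weight times size fixed, until one becomes integral. The last fractional bundle of a group, and each bundle with a zero vector, is moved to $0$ or $1$ alone. Each step has two possible outcomes, and we take the one with the smaller estimate of $r\,e^{\ch}$. Here $r$ is estimated to within $1/(6Km)$, where $m$ is the number of bundles.

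\smallskip
{\bf Guessed lattices.} The \emph{anchors} of a collection $\mathcal X$ of states are $0$, $1$, and the numbers $\ch(X)/N$ for $X\in\mathcal X$ and $N\in\{1,\dots,K\}$. For every two anchors $y>y'$, the lattices
\[\tilde a=y'+j(y-y')/K>0,\qquad \omega=j'(y-y')/K>0,\qquad 1\le\bar\ell\le K\]
with integers $|j|,j'\le K^2$ are \emph{available}.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\For{each triple $(M,P,\tilde\theta)$ of Lemma~\ref{lem:pre} with $c(P)<B$}
\State $\mathcal X\gets\{\text{the empty state}\}$
\For{$D$ rounds}
\State Apply every operation to every $X\in\mathcal X$, with every available choice of parameters
\State Add all the resulting states to $\mathcal X$
\EndFor
\State Record $P\cup R(X)$ for every integral $X\in\mathcal X$
\EndFor
\State Return the most valuable feasible set recorded
\end{algorithmic}
\caption{$\textsc{Knapsack}_D(f,\eps)$}\label{alg}
\end{algorithm}

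\section{Analysis of the running time}

Fix $D$. An operation outputs $K^{O(1)}$ states, appends $K^{O(1)}$ bundles to each, and makes $K^{O(1)}n$ estimates. At most $K^{O(1)}|\mathcal X|^2$ lattices are available, so a round increases $|\mathcal X|$ to at most $K^{O(1)}|\mathcal X|^3$. Thus the $D$ rounds perform $K^{O(1)}$ operations.

In every estimate, the range of a sample is $K^{O(1)}$ times the required accuracy. For the passes in the menu, this follows from the bound $h(v\mid\emptyset)\le Kc(v)/\tilde\theta$. By Hoeffding's inequality, with $K^{O(1)}\log n$ fresh samples per estimate, all estimates are accurate with probability at least $1-1/n$. A sample takes $K^{O(1)}$ coin flips and at most two oracle calls on unions of stored sets. With Lemma~\ref{lem:pre}, this gives the bounds in Theorem~\ref{thm:main}.

\section{Analysis of the fractional solutions}

Since $M\ge(1-2/K)f(\OPT)$ for a correct triple, Theorem~\ref{thm:main} follows from the next statement.

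\begin{theorem}\label{thm:D}
There is a constant $D$ such that, for every instance and every $\eps\le1/100$, every run of Algorithm~\ref{alg} on a correct triple with accurate estimates produces an integral state $X$ with $c(R(X))\le1$ and $e\,r(X)\le1+\eps$.
\end{theorem}

Suppose not, and choose a counterexample (an instance, an $\eps$, a triple and a run) for each $D$. \emph{All asymptotic notation from now on refers to this sequence as $D\to\infty$.} We freely pass to subsequences and discard initial terms. Every state that we use is reached in a number of rounds that is bounded along the sequence, and so it belongs to $\mathcal X$. The run is fixed, and all randomness below belongs to the analysis.

\subsection{Types and moves}

We describe the optimum by a set of \emph{types}. Each item $o_i\in O_1$ gives a type with
\[c_i=c(o_i),\qquad m_i(X)=\E[h(o_i\mid R(X)\cup\{o_1,\dots,o_{i-1}\})],\qquad \zeta_i=10K^{-4}.\]
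If $\theta>0$, there are $K$ further types, each with
\[c_i=(\theta-c(P))/K,\qquad m_i(X)=\E[h(O_2\mid R(X)\cup O_1)]/K,\qquad \zeta_i=10K^{-2}.\]
Since $h(O_1\cup O_2)=1$, we have
\[\textstyle\sum_i c_i=1,\qquad \sum_i m_i(X)=r(X),\qquad \sum_i\zeta_i\le\zeta .\]
Each $m_i$ can only decrease when a state is extended. For a set $G$ of types, let $c(G)=\sum_{i\in G}c_i$. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:menu}
For each type $i$, the menu of $X$ has a bundle $T$ with $c(T)\le c_i$ and $g_X(T)\ge m_i(X)-0.9\zeta_i$.
\end{lemma}

\begin{lemma}\label{lem:round}
Suppose that $9(\bar\ell\tilde a+\omega)\le1$. Let \textsc{Round} turn $X$ into $X'$, changing $\ch$ by $\Omega$ and $\Lambda$ by $\Lambda'$. Then $|\Lambda'|\le9\bar\ell$, $|\Omega-\tilde a\Lambda'|\le9\omega$, and $r(X')e^{\Omega}\le r(X)+1/K$.
\end{lemma}

A lattice \emph{admits} type $i$ with label $\ell_i\in\{0,\dots,\bar\ell\}$ if $|c_i-\ell_i\tilde a|\le\omega$. A plain sweep admits every type with label $0$.

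\begin{lemma}\label{lem:move}
Let $X$ be stored under $(j,N)$ in a sweep of weight $w$ that admits type $i$, and let $N+\ell_i\le K^3$. Then the same table has a state $X'$ with $\Lambda(X')=\Lambda(X)+w\ell_i$, $\ch(X')\le\ch(X)+wc_i$, and
\begin{equation}\label{eq:move}
r(X')\le r(X)-w\,(m_i(X)-\zeta_i).
\end{equation}
\end{lemma}
\begin{proof}
Append the bundle of Lemma~\ref{lem:menu} with label $\ell_i$. This is allowed, and its charge is at most $c_i$. Let $X'$ be the state finally stored under the key of the result. (If that key is $(j,N)$, then $X'=X$.) By induction, every state assigned to a key $(j',N')$ has $|1-r-j'\xi|\le2\xi$. So passing to $X'$ increases $r$ by at most $4\xi\le4wK^{-4}$, and it does not increase $\ch$. For the types from $O_2$, this error is below $0.1w\zeta_i$. For the types from $O_1$, the proof of Lemma~\ref{lem:menu} gives the error $3\xi$ in place of $0.9\zeta_i$, which suffices.
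\end{proof}

We call the step from $X$ to $X'$ a \emph{move} of type $i$ and weight $w$. Consecutive moves stay in one sweep, unless another operation intervenes or we start a new sweep. Thus any number of them takes a single round. Note that $X'$ need not extend $X$, but it extends the state from which the sweep started. A \emph{special move} of type $i$ applies \textsc{Append} to the bundle of Lemma~\ref{lem:menu}, and it also satisfies \eqref{eq:move}. Similarly, a step of \textsc{Greedy} has gain per unit cost at least $(m_i-\zeta_i)/c_i$ for every type with $c_i$ at most the cap, and \textsc{Greedy} does not stop while one of these ratios is positive.

A \emph{position} is a state $X$ together with a number $b\ge\ch(X)+\sum_T x_Tc_{i(T)}$, where $T$ ranges over the special bundles and $i(T)$ is the type of $T$. We start from the empty state with $b=0$. A move adds $wc_i$ to $b$. Any other operation changes $b$ by the change in the right-hand side. Define
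\[u=1-b,\qquad \psi=-\ln r-b=u-\ln(er),\qquad p_i=m_i/r .\]
The potential $\psi$ measures the lead over the continuous bound $r=e^{-b}$. Our assumption gives
\begin{equation}\label{eq:fail}
er>1+\eps\ge1+9\zeta\qquad\text{at every integral position with } u\ge0 .
\end{equation}
If $r\ge1/3$, then by \eqref{eq:move} a move increases $\psi$ by at least
\begin{equation}\label{eq:psi}
-\ln\bigl(1-w(p_i-3\zeta_i)\bigr)-wc_i\ \ge\ w(p_i-c_i-3\zeta_i).
\end{equation}

By submodularity, $r$ is concave along any line on which one weight increases and another decreases, and it is linear in each single weight. So $\psi$ is convex along such lines. Suppose that the special bundles of a type have total weight at most $1$. We can \emph{resolve} the type by \textsc{Fix} operations in two ways. An \emph{independent} resolution keeps each bundle independently with probability equal to its weight. An \emph{exclusive} resolution has the same marginals but keeps at most one bundle. The latter is a sequence of mean-preserving merges of two weights. Hence neither resolution increases $\E[r]$ or decreases $\E[\psi]$.

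\begin{lemma}\label{lem:big}
$\max_i c_i\to0$.
\end{lemma}
\begin{proof}
Suppose that the most expensive type has cost $c_1\ge c_0$ for a constant $c_0>0$. Fix a small $\eta>0$ and let $\lambda=\eta^2$. Let $E$ consist of type $1$ and the types with $m_i\ge\lambda^3$ at the empty state. Let $H$ consist of the other types with $c_i\le\lambda^2(1-c(E))$. At most $\lambda^{-2}$ types remain, and their $m_i$ always sum to at most $\lambda$.

Fix $L\ge|E|/\eta^3$. During the time interval $[0,1-\eta]$, let independent Poisson clocks trigger special moves of weight $1/L$ at rate $L$ for each type in $E$, and plain moves at rate $1$ for each type in $H$. Give up if a type in $E$ moves more than $L$ times, or if the moves of $H$ cost more than $1-c(E)$. By Chebyshev's inequality, this has probability at most $2\eta$. By \eqref{eq:move}, $e^t(r-\lambda-\zeta)$ is a supermartingale, so some outcome in which we do not give up has $r\le1/e+O(\eta)+3\zeta$. Resolve the types in $E\setminus\{1\}$ exclusively and take the best outcome. We obtain an integral state $S$ of cost at most $1-c_1$, together with at most $L$ bundles of type $1$. The whole has residual $\bar r\le1/e+O(\eta)+3\zeta$.

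Pad these bundles to $L$ with empty ones. Let $q(l)$ be the average residual of $S$ together with $l$ of them, chosen uniformly. Then $q$ is convex and non-negative, $\bar r=\E[q(N)]$ for $N\sim\mathrm{Bin}(L,1/L)$, and $q(1)>1/e+3\zeta$ by \eqref{eq:fail}. The affine function that agrees with $q$ at $0$ and $1$ lies below $q$, and its mean at $N$ is $q(1)$. If $q(0)-q(1)\ge c_0/10$, it is at most $-1$ for $l\ge l_0=\lceil20/c_0\rceil$. Then $\bar r\ge q(1)+\Pr[N\ge l_0]\ge q(1)+l_0^{-l_0}/4$, which is false for small $\eta$. Hence $r(S)=q(0)\le\bar r+c_0/10$.

Now start a plain sweep from $S$. By \eqref{eq:fail}, some type always has $m_i-\zeta_i\ge c_i/e$. Make such moves until their cost reaches $c_1/2$. If one of the chosen types has $c_i\ge c_1/2$, make only that move, directly from $S$, where $m_i$ is no smaller. In both cases we spend at most $c_1$ and lower $r$ by at least $c_0/(2e)$. For small $\eta$, this contradicts \eqref{eq:fail}.
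\end{proof}

\subsection{Bounds on the potential}

Let $s=\sum_ic_i^2$. Then $s\to0$, $s\ge K^{-4}$, and $c_i\le\sqrt s$ for all $i$. Define
\[\phi=75s-\psi,\qquad d=\textstyle\sum_i(c_i-p_i)^+=\sum_i(p_i-c_i)^+ .\]
From now on we consider only positions whose fractional ordinary bundles, if any, come from one lattice with $9(\bar\ell\tilde a+\omega)\le\sqrt s$.

\begin{lemma}\label{lem:crude}
We have $\eps\le144s$, and hence $\zeta=O(s^3)$. Every position with $u\ge16\sqrt s$ satisfies
\[\phi\ge2s,\qquad r\ge1/e,\qquad p_i-c_i\le\phi\ \text{ for all } i,\qquad d\le2\phi/\sqrt s .\]
\end{lemma}
\begin{proof}
First let $S$ be an integral position with $u\ge10\sqrt s$ and $\psi\ge0$. Run \textsc{Greedy} with a cap in $[\sqrt s,2\sqrt s]$ until the first position $S_1$ with $u_1\le2\sqrt s$. The quantity $\rho=\max_i(m_i-\zeta_i)/c_i$ is non-increasing along the run, and $\rho\ge r-\zeta>1/e$ by \eqref{eq:fail}. Write $e\rho(S_1)=1+\tau$. Per unit of cost, each step increases $\psi$ by at least $\rho/r-1\ge-3\zeta$. The steps that start with $u\le8\sqrt s$ have total cost between $4\sqrt s$ and $8\sqrt s$. In these steps $er=e^{u-\psi}\le e^{8\sqrt s+3\zeta}$, so $\rho/r-1\ge\tau/2-8\sqrt s-3\zeta$. Therefore
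\[\psi(S_1)\ge\psi(S)+2\tau\sqrt s-64s-3\zeta .\]
The set $G=\{i:c_i\le2s\}$ has $c(G)\ge1/2$. At every integral extension of $S_1$ with $u\ge0$,
\[e\sum_{i\in G}(m_i-\zeta_i)\ge1-(1+\tau)(1-c(G))\ge(1-\tau)c(G).\]
Run \textsc{Greedy} from $S_1$ with a cap in $[2s,4s]$. Then \eqref{eq:fail} gives $er(S_1)\ge1+\eps+y$, where $y=((1-\tau)u_1-4s)^+$. Since $\ln(1+\eps+y)\ge\eps+y-\eps^2-4s$, we get $\psi(S_1)\le2\tau\sqrt s+8s-\eps+\eps^2$. Combining the two bounds, $\psi(S)\le72s-\eps/2$. The initial position has $\psi\ge0$, so $\eps\le144s$.

Next consider any position with $u\ge12\sqrt s$. Apply \textsc{Round}. Then move the weights of pairs of special bundles, keeping $b$ fixed, and finally round the last one, each time in a direction that does not decrease $\psi$. The result can be reached by \textsc{Fix} operations. It is integral, it has $u\ge10\sqrt s$, and $e^{-\psi}=re^b$ has grown by at most $3/K$. Hence the original position has $\psi\le73s$. This gives the first two bounds. Applying it after one plain move of type $i$ gives the third, by \eqref{eq:psi}.

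For the last bound we may assume $d\ge2\sqrt s$. Let $r_0$ be the current residual and let $A=\{i:p_i\ge c_i\}$. Run \textsc{Greedy} with a cap in $[\sqrt s,2\sqrt s]$ until it has spent at least $\sqrt s$. As long as $r\ge(1-d/2)r_0$,
\[\sum_{i\in A}m_i\ge r-r_0(1-c(A)-d)\ge r\,(c(A)+d/2),\]
so $\psi$ grows by at least $d/2-3\zeta$ per unit of cost. If instead $r<(1-d/2)r_0$ before $\sqrt s$ is spent, then $\psi$ has already grown by $d/2-\sqrt s$. In both cases we reach a position with $u\ge12\sqrt s$ at which $\psi$ has grown by at least $\sqrt s\,(d/2-\sqrt s)$. So $d\sqrt s/2\le74s-\psi\le\phi$.
\end{proof}

Closer to the end of the budget, we use an earlier position to control the marginal values.

\begin{lemma}\label{lem:end}
Let $X_0$ be a position with $16\sqrt s\le u_0\le21\sqrt s$. Let $\phi_0=\phi(X_0)$ and $\Gamma=25\phi_0/\sqrt s$.
\begin{enumerate}
\item[(a)] If $X$ extends $X_0$ and $er(X)\ge1-\sqrt s$, then $p_i(X)-c_i\le O(\phi_0)$ for all $i$.
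\item[(b)] Let $S$ be an integral position that extends $X_0$. Choose nonempty sets of types $G_1,G_2,\dots$ adaptively, so that all types in $G_j$ fit in the budget remaining at step $j$. There are plain moves from $S$, of types $i_j\in G_j$, such that
\[\psi(S)\le u'+\Gamma\sum_j c_{i_j}/c(G_j)+u(S)^2,\]
where $u'$ is the value of $u$ after the last move.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $er_0=e^{u_0-\psi_0}$ with exponent in $[0,1]$, so $0\le er_0-1\le42\sqrt s+2\phi_0$. For an extension $X$, we have $m_i(X)\le r_0p_i(X_0)$. Lemma~\ref{lem:crude} now gives
\[em_i(X)-c_i\le e\phi_0+(er_0-1)\sqrt s=O(\phi_0),\qquad \sum_i(em_i(X)-c_i)^+\le d(X_0)+er_0-1\le\Gamma .\]
The first inequality implies (a). By the second and \eqref{eq:fail}, $e\sum_{i\in G_j}(m_i-\zeta_i)\ge c(G_j)-\Gamma$ at step $j$. So some type $i_j\in G_j$ lowers $er$ by at least $c_{i_j}(1-\Gamma/c(G_j))$. Let $y\le u(S)$ be the sum of these amounts. Then $er(S)\ge1+y^+$ by \eqref{eq:fail}, and so $\psi(S)\le u(S)-y+u(S)^2$.
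\end{proof}

\begin{lemma}\label{lem:small}
The types with $c_i\le s/4$ have total cost $O(\sqrt s)$.
\end{lemma}
\begin{proof}
Let $G_0$ be the set of these types, and suppose that $c(G_0)/\sqrt s\to\infty$. Put $\beta=1+0.4s$. Whenever $r\ge1/3$, some type has $p_i-3\zeta_i\ge1-e^{-\beta c_i}$, because
\[\sum_i(1-e^{-\beta c_i})\le\beta-(1/2-o(1))s<1-3\zeta .\]
A plain move of this type increases $\psi$ by at least $0.4sc_i$. Make such moves from the initial position until $u\le20\sqrt s$. We reach a position $X_0$ with $\psi\ge0.39s$.

Fix a small $\lambda>0$ and start a new sweep. At most $\lambda^{-2}$ types cost more than $\lambda\sqrt s$. By Lemma~\ref{lem:end}(a), one of the other types always has $p_i-3\zeta_i\ge(1-O(s/\lambda^2))c_i$. With such moves we reach a position $S$ with $0\le u\le\lambda\sqrt s$ and $\psi\ge0.38s$. Now apply Lemma~\ref{lem:end}(b), using $\{i:c_i\le2s\}$ while $u\ge2s$, and then $G_0$ while $u\ge s/4$. Since $\Gamma=O(\sqrt s)$, we get $\psi(S)\le s/4+O(\lambda s)+o(s)$, a contradiction.
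\end{proof}

{\bf The unit cost.} Draw a type $i$ with probability $c_i$. Then $c_i/s$ has mean $1$, so we may assume that its law converges weakly. By Lemma~\ref{lem:small}, the least point $\alpha$ of the support of the limit lies in $[1/4,1]$. Choose $\mu\in(0,1)$ at which the quantile function of the limit is continuous and less than $1.1\alpha$. Let $a$ be the $\mu$-quantile of $c_i$. Quantiles converge at continuity points. Applying this at $\mu$ and at nearby points on both sides gives the following.
\begin{itemize}
\item We have $s/5\le a\le2s$, and the types with $c_i<0.9a$ have total cost $o(1)$.
\item For each fixed $\gamma>0$ there is a constant $\mu_\gamma>0$ such that both $G^-_\gamma=\{i:(1-\gamma)a\le c_i\le a\}$ and $G^+_\gamma=\{i:a\le c_i\le(1+\gamma)a\}$ have total cost at least $\mu_\gamma$.
\end{itemize}

\subsection{A random walk through the states}

A \emph{walk} has constant parameters $\gamma,\lambda,J,\eta,L$. We choose them in this order, with $\gamma,\lambda,\eta$ sufficiently small and $J,L$ sufficiently large in terms of the earlier choices. Constants in $O(\gamma)$ never depend on these parameters. The walk also has a set $E$ of types that contains the $J$ most expensive ones. Its size is bounded by a constant fixed before $\eta$. A subset $Q\subseteq E$ of \emph{late} types has costs $o(\sqrt s)$. Let $H$ be the set of types outside $E$, so $c(H)=1-o(1)$ and $c_i\le\sqrt{s/J}$ on $H$. The walk starts from the initial position and is driven by independent Poisson clocks.
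\begin{enumerate}
\item Until time $t_1=1-\eta$, each type in $E$ makes special moves of weight $1/L$ at rate $L$. At time $t_1$ we resolve the types in $E\setminus Q$.
\item Throughout the walk, each type in $H$ makes plain moves at rate $1$. At a stopping time of our choice we may switch permanently to \emph{hold mode}, in which these types make moves of weight $1/K$ at rate $K$ instead. This requires an available lattice that admits all of $H$ and has $9(\bar\ell\tilde a+\omega)\le\lambda\sqrt s/10$.
\item When $u$ first drops below $20\sqrt s$, we apply \textsc{Round}, call the result $X_0$, and start a new sweep.
\item We may stop whenever $u\le3\lambda\sqrt s$, and we must stop once $u\le\lambda\sqrt s$. We then apply \textsc{Round} and resolve the late types. The final position $S$ is integral and has $0\le u\le4\lambda\sqrt s$.
\end{enumerate}
Types are resolved one at a time, with an adaptive choice between the two kinds of resolution. Let $x_i$ be the total weight of the moves of type $i$ so far. Once $i\in E$ is resolved, $x_i$ denotes the number of its bundles that were kept.

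The walk \emph{aborts} if $b>1-\eta/2$ or some $i\in E$ has $x_i>1$ before time $t_1$, if some $i\in E$ reaches time $t_1$ with $x_i<1-2\eta$, or if $X_0$ is not reached by time $t_1+2\eta$. By the Chebyshev and Doob inequalities, this has probability at most $|E|/(L\eta^2)+o(1)\le\gamma$. Otherwise, an exclusive resolution gives $x_i=1$ with probability at least $1-2\eta$, and an independent one gives $x_i=0$ with probability at least $1/4$. The walk uses $O(|E|L)$ rounds. Its \emph{waste} is $W=u(S)\bmod a\in[0,a)$, with $W=0$ if it aborts.

\begin{lemma}\label{lem:walk}
Suppose that the types with $c_i<a^-$ have total cost $o(1)$, where $a^-\le a$. If the walk never enters hold mode before time $t_0\le t_1$, then $\E[W]\ge t_0a^-/2-O(\gamma)a$.
\end{lemma}
\begin{proof}
We follow $\E[\psi]$, freezing the position when the walk aborts. Before time $t_1$ all types move, and $\sum_i(p_i-c_i)=0$. By \eqref{eq:psi}, the drift of $\psi$ is at least $-O(\zeta)$. Before time $t_0$, the inequality $-\ln(1-y)\ge y+(y^+)^2/2$ improves this to $\frac12\sum_{i\in H}p_i^2-O(\zeta)$. In particular $\E[\phi]\le76s$, so $\E[d]=O(\sqrt s)$ by Lemma~\ref{lem:crude}. At most $1/a^-$ types in $H$ cost at least $a^-$, and their $p_i$ sum to at least $1-d-o(1)$. By Cauchy--Schwarz, $\sum_{i\in H}p_i^2\ge a^-(1-2d-o(1))$. Thus, after the resolutions at time $t_1$,
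\begin{equation}\label{eq:lead}
\E[\psi]\ge t_0a^-/2-O(\gamma)a .
\end{equation}

After $t_1$, the drift of $\psi$ is at least $-\sum_{i\in E}(p_i-c_i)-O(\zeta)$. Until $X_0$ is reached, this is at least $-2|E|\phi$ by Lemma~\ref{lem:crude}. So $\E[\phi]$ grows by a factor of at most $e^{4|E|\eta}\le1+\gamma$. Every position after $X_0$ can be rounded to an integral one with $u\ge0$, changing $b$ by at most $\lambda\sqrt s/5$ and increasing $re^b$ by $O(\zeta)$. By \eqref{eq:fail}, it has $er\ge1-\sqrt s$. So Lemma~\ref{lem:end}(a) bounds the drift from below by $-O(|E|\phi(X_0))$. Given $X_0$, this stage has expected duration $O(\sqrt s)$, so it loses $o(s)$ in expectation. Each \textsc{Round} loses $O(\zeta)$, and resolutions lose nothing. Hence \eqref{eq:lead} also holds at the end of the walk.

We now bound the final potential from above. An aborted walk has $\psi\le73s$. Otherwise, let $S_0$ be obtained from $X_0$ by keeping the same late bundles as in $S$. Then $S$ extends $S_0$. Each late resolution is also a resolution of $X_0$, so $\E[\phi(S_0)]=O(s)$, counting aborted walks as zero. Apply Lemma~\ref{lem:end}(b) to $S_0$ and $S$ for $\lfloor u/a\rfloor$ moves. After $j$ moves, use $G_\gamma^+$ if their cost is at most $ja-\gamma a$, and use $G_\gamma^-$ otherwise. This keeps the cost of the first $j$ moves in $[ja-2\gamma a,ja]$. Therefore
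\[\psi(S)\le W+2\gamma a+100\lambda\phi(S_0)/\mu_\gamma+16\lambda^2s .\]
For small $\lambda$, this gives $\E[\psi]\le\E[W]+O(\gamma)a$.
\end{proof}

\section{Rounding and analysis of the final solution}

We finish the proof of Theorem~\ref{thm:D} by finding a walk whose waste is too small for Lemma~\ref{lem:walk}. The choice of walk depends on the costs modulo $a$.

\subsection{The costs are close to a lattice}

\begin{lemma}\label{lem:half}
For each fixed $\gamma_0>0$, the number of types whose cost is at distance at least $\gamma_0a$ from $\frac a2\mathbb Z$ is bounded.
\end{lemma}
\begin{proof}
Suppose not. By compactness, there are $\vartheta\in\mathbb R/\mathbb Z$ with $2\vartheta\ne0$ and sets of types, of size tending to infinity, on which $c_i/a\to\vartheta$ modulo $1$ uniformly. The order of $\vartheta$ is at least $3$, so for some $m$ the set $\{0,\vartheta,\dots,m\vartheta\}$ meets every arc of length $0.35$. Let $Q$ consist of the $m\lceil4^m/\gamma\rceil$ cheapest types in these sets. They have cost $o(\sqrt s)$.

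Run a walk without hold mode. At its end, let $u^*$ denote the value that $u$ would have if every unresolved late type ended with $x_i=1$. Resolve late types independently until $u^*\bmod a\le0.4a$, and resolve the rest exclusively. From any point, with probability at least $4^{-m}$ the next $m$ independent resolutions would all give $x_i=0$. Each adds $c_i$ to $u^*$, so the target is then reached. Thus $W\le0.4a$ with probability $1-O(\gamma)$. This contradicts Lemma~\ref{lem:walk} with $a^-=0.9a$ and $t_0=t_1$.
\end{proof}

We may assume that the number of types whose cost is at distance at least $a/4$ from $a\mathbb Z$ is either bounded or tends to infinity. Set $a'=a$ in the first case and $a'=a/2$ in the second. Write
\[c_i=\ell_ia'+\delta_i,\]
where $\ell_i$ is an integer nearest to $c_i/a'$. Then $|\delta_i|\le c_i$ and $\ell_ia'\le2c_i$. For each fixed $\gamma$, only boundedly many types have $|\delta_i|\ge\gamma a$. In particular, only boundedly many have cost in $[0.9a,(1-\gamma)a]$. So Lemma~\ref{lem:walk} applies with $a^-=(1-\gamma)a$ and gives
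\begin{equation}\label{eq:goal}
\E[W]\ge(t_0/2-O(\gamma))\,a .
\end{equation}

Let $E_J$ consist of the $J$ most expensive types and the $J$ types with the largest $|\delta_i|$, with ties broken consistently. Define the non-increasing quantities
\[\Delta_J=\Bigl(\sum_{i\notin E_J}\delta_i^2\Bigr)^{1/2}+\sqrt s\sum_{i\notin E_J}|\delta_i| .\]
All remaining walks use $E=E_J\cup Q$. If $a'=a$, then $Q=\emptyset$. If $a'=a/2$, then $Q$ consists of $\lceil4/\gamma\rceil$ types outside $E_J$ with $\ell_i$ odd, $c_i=o(\sqrt s)$ and $|\delta_i|\le o(1)\min\{a,\Delta_J\}$. These exist by averaging, since the number of types with odd $\ell_i$ tends to infinity. We resolve $E_J$ exclusively unless stated otherwise.

Call a positive scale $\Delta=O(a)$ \emph{known} if, for every fixed $\lambda$, a lattice with
\[\omega=(1+o(1))\lambda\Delta,\qquad |\tilde a-a'|=o(\Delta\sqrt s)\]
is available after boundedly many rounds. Since $1/K=O(s^3)$, the anchors $0$ and $1$ make every scale of order $a$ known. We use such a lattice with $\bar\ell=\max_{i\in H}\ell_i\le2\sqrt{s/J}/a'$, so that $\bar\ell\,|\tilde a-a'|=o(\omega)$. If $|\delta_i|\le\omega/2$ on $H$, it admits each $i\in H$ with label $\ell_i$ and meets the requirements of hold mode. The labels used in a sweep sum to $O(K/s)\le K^3$, as Lemma~\ref{lem:move} requires.

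\begin{lemma}\label{lem:Z}
Let $Z=\sum_{i\notin Q}\delta_i(1-x_i)$ at the end of the walk. The late types can be resolved so that, with probability $1-O(\gamma)$,
\[W\equiv\bigl((Z+z_1)\bmod a'\bigr)+z_2\pmod a .\]
Here $|z_2|\le o(1)\min\{a,\Delta_J\}$, and $z_1=0$ unless hold mode is used, in which case $|z_1|\le36\omega$.
\end{lemma}
\begin{proof}
Let $\Omega$ and $\Lambda'$ be the total changes of $\ch$ and $\Lambda$ in the two calls to \textsc{Round}. By Lemma~\ref{lem:round}, $z_1=a'\Lambda'-\Omega$ satisfies the stated bound. Let $z_2=\sum_{i\in Q}\delta_i(1-x_i)$. Then
\[u=\sum_ic_i(1-x_i)-\Omega=a'A+Z+z_1+z_2,\qquad\text{where } A=\sum_i\ell_i(1-x_i)-\Lambda' .\]
The number $A$ is an integer, since plain moves have weight $1$ and the final value of $\Lambda$ is an integer. This proves the lemma if $a'=a$. If $a'=a/2$, we need $A+\lfloor(Z+z_1)/a'\rfloor$ to be even. Compared with the outcome $x_i=1$, an independent resolution of a late type flips this parity with probability at least $1/4$. Resolve late types independently until the parity is right, and resolve the rest exclusively.
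\end{proof}

\subsection{The total deviation is bounded}

\begin{lemma}\label{lem:var}
$\Delta_0=O(a)$.
\end{lemma}
\begin{proof}
Suppose that $\Delta_0/a\to\infty$, and let $v=\sum_{i\in H}\delta_i^2$. At most $4/s$ types cost more than $s/4$, so Lemma~\ref{lem:small} gives $\sqrt s\sum_{i\in H}|\delta_i|\le O(s)+2\sqrt v$. Since $|E|$ is bounded, $v/a^2\to\infty$. We use a lattice for the known scale $a$. For large $J$, we have $|\delta_i|\le\omega/2$ on $H$.

After the resolutions at time $t_1$, put $t^*=t_1+(u-2\lambda\sqrt s)/c(H)$. With probability $1-o(1)$, $t^*-t_1=\eta+o(1)$. For $t\ge t_1$ consider the martingale
\[Z_t=\sum_{i\in H}\delta_i\bigl(1-x_i(t)-(t^*-t)\bigr).\]
Its jumps are at most $\omega$ and its variance grows at rate $v$. So it moves a distance $a$ in expected time $O(a^2/v)=o(1)$, and on the way $Z_t\bmod a'$ visits $[0.1a,0.2a]$. At the first such visit we enter hold mode. The variance rate drops to $v/K\le s/K=o(a^2)$, so $Z_t$ changes by $o(a)$ until time $t^*$, with probability $1-o(1)$.

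By Doob's inequality, with probability $1-O(\eta/\lambda^2)$ the cost of the moves in $[t_1,t]$ stays within $\lambda\sqrt s/2$ of its mean for all $t\le t^*$. In that event the rules allow us to stop exactly at $t^*$, and we do so. With probability $1-O(\gamma)$ we then have $Z=Z_{t^*}$, and Lemma~\ref{lem:Z} gives $W\le0.3a$. This contradicts \eqref{eq:goal} with $t_0=t_1$.
\end{proof}

For the remaining cases we remove the drift from $Z$. Define
\[\beta=\frac{\sum_{i\in H}\delta_i}{c(H)},\qquad \delta_i'=\delta_i-\beta c_i,\qquad \sigma^2=\sum_{i\in H}\delta_i'^2,\qquad Y_t=-\sum_{i\in H}\delta_i'x_i(t).\]
Then $|\beta|\sqrt s\le2\Delta_J$ and $\sigma\le3\Delta_J$. Since $\sum_{i\in H}\delta_i'=0$, the process $Y_t$ is a martingale. Its variance rate is $\sigma^2$, or $\sigma^2/K$ in hold mode. Let $Y$ be its final value. At the end of the walk $\sum_{i\notin Q}c_i(1-x_i)=O(\lambda\sqrt s)$, and therefore
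\begin{equation}\label{eq:Z}
Z=Y+\sum_{i\in E_J}\delta_i'(1-x_i)+O(\lambda\Delta_J).
\end{equation}

\subsection{The deviation is spread over many types}

By a diagonal argument, we may assume that each inequality $\Delta_{J'}\le\kappa\Delta_J$ with $\kappa$ rational is eventually true or eventually false.

\begin{lemma}\label{lem:spread}
There are constants $J_0$ and $\kappa_0>0$ such that, for every fixed $J$, eventually $\Delta_J>\kappa_0\Delta_{J_0}$.
\end{lemma}
\begin{proof}
Suppose not. Fix $m$ large in terms of $\gamma$, and then $\kappa$ small. Using Lemma~\ref{lem:var}, we can choose constants $J_0<\dots<J_m=J$ with $\Delta_{J_0}\le\kappa a$ and $\Delta_{J_{l+1}}\le\kappa\Delta_{J_l}$, where $J$ is as large as we like. Let $B_l=E_{J_{l+1}}\setminus E_{J_l}$. Since $|B_l|$ is bounded and $|\beta|\sqrt s\le2\kappa\Delta_{J_l}$, the Euclidean norm of $(\delta'_i)_{i\in B_l}$ lies in $[\Delta_{J_l}/2,2\Delta_{J_l}]$.

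Let $V_l=\sum_{i\in B_l}\delta_i'(1-x_i)$, and suppose that $B_l$ is resolved independently. The $x_i$ are then independent, with means in $[1-2\eta,1]$, variances in $[1/3,1]$, and bounded fourth moments. So $V=V_l-\E[V_l]$ has variance $\Theta(\Delta_{J_l}^2)$ and fourth moment $O(\Delta_{J_l}^4)$, while $|\E[V_l]|\le4\eta\sqrt{|E|}\,\Delta_{J_l}$. H\"older's inequality shows that $\E[V^+]=\E|V|/2$ is at least a constant times $\Delta_{J_l}$. By the Paley--Zygmund inequality,
\[\Pr[V_l\ge\kappa_1\Delta_{J_l}]\ge\kappa_1\]
for an absolute constant $\kappa_1>0$. This holds trivially if $\Delta_{J_l}=0$.

Run a walk without hold mode. At time $t_1$, resolve $B_{m-1},B_{m-2},\dots$ independently until some block has $V_l\ge\kappa_1\Delta_{J_l}$. Resolve the rest of $E_J$ exclusively. Such an $l$ is found with probability at least $1-(1-\kappa_1)^m\ge1-\gamma$. By Chebyshev's inequality, with probability $1-O(m\kappa)$ we have $|Y|\le\Delta_J/\sqrt\kappa$, and $|V_j|\le\Delta_{J_j}/\sqrt\kappa$ for all the blocks resolved independently. By \eqref{eq:Z}, with probability $1-O(\gamma)$,
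\[Z=V_l+O(\sqrt\kappa\,\Delta_{J_l})\in[\kappa_1\Delta_{J_l}/2,\ \gamma a].\]
Lemma~\ref{lem:Z} now gives $\E[W]=O(\gamma)a$, contradicting \eqref{eq:goal}.
\end{proof}

\subsection{The Gaussian case}

Let $\Delta=\Delta_{J_0}>0$. In this subsection, implicit constants may depend on the sequence of counterexamples, but not on the parameters of the walk.

We first show that $\sigma=\Theta(\Delta)$. If $\beta\ge0$, the types in $G^-_{0.1}$ have $\delta_i\le0$ and hence $|\delta_i'|\ge|\beta|c_i$. If $\beta<0$, the latter bound holds on $G^+_{0.1}$. In both cases $|\beta|\sqrt s=O(\sigma)$, and so $\sum_{i\in H}\delta_i^2=O(\sigma^2)$. Only $O(1/s)$ types have $\delta_i<0$, so
\[\sum_{i\in H}|\delta_i|\le|\beta|+2\sum_{i\in H}(-\delta_i)^+=O(\sigma/\sqrt s).\]
The late types contribute $o(\Delta_J)$ to $\Delta_J$. Hence $\kappa_0\Delta<\Delta_J=O(\sigma)$, while $\sigma\le3\Delta$.

On $H$ we have $|\delta_i|\le\Delta/\sqrt{J-2J_0}$ and $c_i\le\sqrt{s/J}$, so $|\delta_i'|=O(\sigma/\sqrt J)$. Let $Y^*_t$ be the process $Y_t$ obtained by running the plain clocks forever. The Berry--Esseen theorem states that a sum of independent centered variables $U_i$ with total variance $v$ is within Kolmogorov distance $O(\sum_i\E|U_i|^3/v^{3/2})$ of $N(0,v)$. Thus, for fixed $t\in(0,1)$, the independent variables $Y_t^*/\sigma$ and $(Y_1^*-Y_t^*)/\sigma$ are arbitrarily close in law to $N(0,t)$ and $N(0,1-t)$ when $J$ is large.

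Without hold mode, $Y-Y_1^*$ has second moment $O(\eta)\sigma^2$ on the walks that do not abort. If hold mode starts at time $t$, then $Y-Y_t^*$ has second moment $o(\sigma^2)$. By \eqref{eq:Z}, with probability $1-O(\gamma)$,
\begin{equation}\label{eq:gauss}
|Z-Y_1^*|\le\gamma\sigma\ \text{ in the first case},\qquad |Z-Y_t^*|\le\gamma\sigma\ \text{ in the second}.
\end{equation}

The scale $\Delta$ can be smaller than any power of $\eps$, so it cannot be guessed from a fixed grid. The anchors supply it.

\begin{lemma}\label{lem:known}
After passing to a subsequence, the scale $\Delta$ is known.
\end{lemma}
\begin{proof}
We may assume that $\Delta=o(a)$. Run a walk without hold mode. At time $1/2$, let $X$ be the state, let $b_H=\sum_{i\in H}c_ix_i$, and let $z=b_H-\ch(X)\ge0$. Let $\mathcal B$ be the event that the walk has not aborted by then and $z\ge\sigma$.

Suppose that $\Pr[\mathcal B]\ge0.01$ infinitely often. On $\mathcal B$ we can lower $b$ by $\sigma$ and still have a position. This only increases $\psi$, so \eqref{eq:goal} remains valid, and it replaces $Z$ by $Z+\sigma$ in Lemma~\ref{lem:Z}. With probability at least $0.005$, $\mathcal B$ holds and $|Y_{1/2}^*|\le3\sigma$. Given any such history, $Y_1^*\in[-\sigma/2,0)$ with probability bounded below by an absolute constant. Hence
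\[\Pr\bigl[Y_1^*+\sigma\mathbf 1_{\mathcal B}\ge2\gamma\sigma\bigr]\ge1/2+\kappa_2-O(\gamma)\]
for an absolute constant $\kappa_2>0$. Since $\sigma=o(a)$, Lemma~\ref{lem:Z} and \eqref{eq:gauss} give $\E[W]\le(1/2-\kappa_2+O(\gamma))a$. For small $\gamma$, this contradicts \eqref{eq:goal}.

So, for one fixed choice of the parameters, $\Pr[\mathcal B]<0.01$ eventually. Each of the two events $\pm Y^*_{1/2}\in[1.1\sigma,2\sigma]$ has probability at least $0.05$. Thus each contains an outcome that has not aborted and has $z<\sigma$ and $b_H\in[1/4,1]$. In such an outcome, the integer $N=\sum_{i\in H}\ell_ix_i$ satisfies $(1-\beta)b_H=a'N-Y^*_{1/2}$. Hence $N=\Theta(1/s)$, so $N\le K$, and
\[\frac{\ch(X)}N=\frac{a'}{1-\beta}-\frac1N\Bigl(\frac{Y^*_{1/2}}{1-\beta}+z\Bigr)\]
is an anchor. The term in parentheses lies in $[\sigma,4\sigma]$ for one outcome and in $[-3\sigma,0]$ for the other. We obtain anchors $y>y'$ with $y-y'=\Theta(\Delta s)$ and $|y'-a'|=O(\Delta\sqrt s)$. Since $1/s=o(K)$, the lattices that they make available include the required ones.
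\end{proof}

We can now complete the proof of Theorem~\ref{thm:D}. Fix a small $\tau>0$ before choosing $\gamma$. Take a lattice for the known scale $\Delta$. For large $J$, we have $|\delta_i|\le\omega/2$ on $H$. At time $t_0=1-\tau$, enter hold mode if $Y_{t_0}/\sigma$ lies in $I=[\sqrt\tau,2\sqrt\tau]$. Otherwise, never enter it.

Let $N_1\sim N(0,1-\tau)$ and $N_2\sim N(0,\tau)$ be independent. Put $N^*=N_1$ if $N_1\in I$, and $N^*=N_1+N_2$ otherwise. Let $\chi(y)=((\sigma y)\bmod a')/a$. Since $\sigma=O(a)$, this function has bounded slope, and the distance between its jumps is bounded below. Also, $N^*$ has a bounded density. So Lemma~\ref{lem:Z}, \eqref{eq:gauss} and the Gaussian approximation give
\[\E[W]\le\bigl(\E[\chi(N^*)]+O(\gamma)\bigr)a .\]
By symmetry, $\E[\chi(N_1+N_2)]=a'/(2a)\le1/2$. Condition on a value $N_1\in I$. Then $\chi(N_1)=O(\sqrt\tau)$. On the other hand, $N_1+N_2\in[-\sqrt\tau,0)$ with probability at least $\Pr[-3\le N(0,1)\le-2]>0.021$, and in that case $\chi(N_1+N_2)\ge1/2-O(\sqrt\tau)$. For small $\tau$, holding therefore lowers the conditional expectation of $\chi$ by at least $0.01$. Since $\Pr[N_1\in I]\ge0.3\sqrt\tau$,
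\[\E[W]\le\bigl(1/2-0.003\sqrt\tau+O(\gamma)\bigr)a .\]
But \eqref{eq:goal} gives $\E[W]\ge(1/2-\tau/2-O(\gamma))a$. Choosing $\tau$ with $\tau/2<0.003\sqrt\tau$, and then $\gamma$ small enough, we obtain a contradiction. This proves Theorem~\ref{thm:D}, and hence Theorem~\ref{thm:main}. \qed

\appendix
\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:pre}]
The deterministic algorithm of \cite{LFKK} finds a $1/4$ approximation in linear time. A geometric grid with ratio $1+1/K$ then gives $O(K)$ candidates for $M$, one of which lies between $(1-2/K)f(\OPT)$ and $(1-1/K)f(\OPT)$.

For each $M$, let $\bar f=\min\{1,f/M\}$ and run lazy density Greedy on $\bar f$ with no budget, as follows. Keep the items in a heap, ordered by their last computed density (marginal value per unit cost). Pop the top item and recompute its marginal value. Discard the item if this is at most $1/(nK)$. Otherwise, select it if its density is at least half the stored one, and reinsert it if not. Each item is popped $O(\log(nK))$ times. Let $P_j$ be the set of the first $j$ selected items, and let $\rho_j$ be the density of the $j$th at its selection. If some item has marginal value above $1/(nK)$ on top of $P_{j-1}$, then a $j$th item is selected, and $\rho_j$ is at least half the density of that item.

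Call $j$ a \emph{milestone} if $j=0$ or $\lfloor K\bar f(P_j)\rfloor>\lfloor K\bar f(P_{j-1})\rfloor$. List $(M,P_j,0)$ for every milestone. Also, for every milestone $j\ge1$ and every $\tilde\theta$ in a geometric grid with ratio $1+1/K$ on $[1/(4K\rho_j),2K/\rho_j]$, list $(M,P,\tilde\theta)$. Here $P$ is built from the empty set in one pass, by adding each item whose current density is at least $K/\tilde\theta$. Then $c(P)\le\tilde\theta/K$, and the bound on $h(v\mid\emptyset)$ follows from submodularity.

Consider the right value of $M$. If $\theta=0$, then $(M,\emptyset,0)$ is correct. Otherwise, let $j^*\ge0$ be maximal with $\rho_1,\dots,\rho_{j^*}\ge K/\theta$, and let $j\le j^*$ be the last milestone up to $j^*$. Then $c(P_j)\le\theta/K$, so $(M,P_j,0)$ is correct if $\bar f(O_2\mid P_j)\le3/K$. If not, the marginal value of $O_2$ exceeds $2/K$ until the next milestone. During this period, some item of $O_2$ has marginal value above $1/(nK)$ and density at least $1/(K\theta)$. So the next milestone $j'>j^*$ exists, and
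\[1/(2K\theta)\le\rho_{j'}\le2\rho_{j^*+1}<2K/\theta .\]
The grid for $j'$ thus contains some $\tilde\theta\in[(1-2/K)\theta,(1-1/K)\theta]$, and its triple is correct.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:menu}]
For a type from $O_1$, round the estimate of $g_X(o_i)\ge m_i(X)$ down to a multiple of $\xi$. The item chosen for this multiple costs at most $c_i$ and has gain at least $m_i(X)-3\xi$.

For a type from $O_2$, let $y=Km_i(X)\le g_X(O_2)\le1$. If $y\le9/K$, the empty bundle works. Otherwise, the second alternative of Lemma~\ref{lem:pre} holds. Consider the pass with $\rho\in[y-6/K,y-5/K]$. It examines every item of $O_2$, and its bundle has $c(T)\le\tilde\theta/K\le c_i$. If $c(T)>(1-2/K)\tilde\theta/K$, then
\[g_X(T)\ge(\rho-1/K)\,c(T)/\tilde\theta\ge y/K-9/K^2 .\]
Otherwise, every item of $O_2\setminus T$ would have fit, so it was rejected because of its estimate. The gain of $O_2$ on top of $X$ and $T$ is then at most $(\rho+1/K)\theta/\tilde\theta\le(y-4/K)(1+3/K)\le y-1/K$. Hence $g_X(T)\ge1/K\ge m_i(X)$.
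\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Fix a group, and let $A_j$ be the change in the sum of weight times size over its first $j$ bundles. As long as two of these are fractional, all steps in the group take place among them, and $A_j=0$. Afterwards at most one of them can change. Thus $|A_j|\le1$ at all times. The slopes are sorted and lie in $[-1,1]$, so summation by parts bounds the change in the other coordinate by $3$. Summing over the three groups gives the first two bounds, at every intermediate step as well. In particular, the change $\Omega$ in the charge always has $|\Omega|\le1$.

The function $\ln r+\ch$ is concave along the segment used in a step, so one of the two outcomes does not increase $re^{\Omega}$. Because of the estimation error, the chosen outcome increases it by at most $2e/(6Km)<1/(Km)$. There are at most $m$ steps.
\end{proof}

\end{document}
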